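\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\let\kappa=\varkappa
\let\epsilon=\varepsilon
\let\phi=\varphi
\let\p\partial
\let\lle=\preccurlyeq

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\RP{\mathbb{RP}}
\def\HH{\mathsf{H}}
\def\XX{\mathcal X}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\wh{\widehat}
\def\Leg{\mathrm{Leg}}
\def\sky{\mathfrak s}
\newcommand{\sign}{\mathop{\mathrm{sign}}\nolimits}
\newcommand{\Int}{\mathop{\mathrm{int}}\nolimits}
\newcommand{\End}{\mathop{\mathrm{End}}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Maslov index, signature, and orderability]{Maslov index, signature, and orderability of Legendrian isotopy classes}
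\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order on the universal cover of the Legendrian isotopy class of the fibre
of $ST^*M$ is shown to descend to the cyclic cover defined by the Maslov index.
If $M$ is a homotopy real projective space of dimension $4k+3\ge 7$, the class
itself is orderable exactly when the Browder--Livesay invariant of $M$ is non-zero.
In particular, the converse to the contact Bott--Samelson theorem is false.
Consequences for causality in spacetimes are derived.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orderable coverings of Legendrian isotopy classes}
Let $M$ be a connected smooth manifold of dimension $n\ge 2$ and let $ST^*M$ be its
spherical cotangent bundle, with the contact structure co-oriented by $p\,dq$.
A Legendrian isotopy is non-negative (respectively, positive) if a contact form
is non-negative (respectively, positive) on the velocities of its points.
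Consider a connected covering $\mathcal C$ of the Legendrian isotopy class $\Leg(L)$
of a closed connected Legendrian submanifold~$L$. For $a,b\in\mathcal C$, put $a\lle b$
if some path from $a$ to $b$ projects to a non-negative isotopy.
The covering is {\it orderable\/} if the preorder $\lle$ is antisymmetric.

Orders of this kind go back to Eliashberg and Polterovich~\cite{ElPo}. The study of the class
$\Leg(ST^*_xM)$ of the fibre was begun by Colin, Ferrand and Pushkar'~\cite{CFP},
and two general facts about it are known.
First, Chernov and Nemirovski~\cite[Theorem~1.1]{ChNe3} proved that its universal covering is always
orderable. Chantraine, Colin and Dimitroglou Rizell~\cite[Theorem~1.15]{CCD}
extended this to Legendrian submanifolds having a filling with non-zero wrapped Floer cohomology.
Second, the class itself is orderable unless
\begin{itemize}
\item[(BS)] the universal cover of $M$ is compact and has the integral cohomology ring
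of a compact rank one symmetric space.
\end{itemize}
This is the contact Bott--Samelson theorem of Frauenfelder, Labrousse and
Schlenk \cite[Theorem~1.13]{FrLaSch}, see also \cite{ChNe2}, \cite{AlFr}, \cite{Da}
and \cite[Proposition~4.7]{ChNe3}.
The class is not orderable if $M$ carries a $Y^x_\ell$-metric, that is, a Riemannian metric
for which all unit speed geodesics issuing from $x$ are back at $x$ at time~$\ell>0$.
No manifold satisfying (BS) seems to have been known for which the class is orderable.

We strengthen both facts. The Maslov index of Legendrian loops is a homomorphism
$\mu:\pi_1(\Leg(ST^*_xM))\to\Z$, see~\S\ref{Maslov}. The {\it Maslov covering\/}
$\wh\Leg(ST^*_xM)$ corresponds to its kernel, so it is either trivial or infinite cyclic.
The next statement is the case of a point in Theorems~\ref{Bound} and~\ref{MaslovOrder},
which deal with conormal bundles.

\begin{thm}
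\label{mainA}
For every $M$, positive loops in $\Leg(ST^*_xM)$ have Maslov index at least $n-1$,
and the Maslov covering $\wh\Leg(ST^*_xM)$ is orderable.
\end{thm}

The bound is attained on $\RP^n$. Moreover, if the class is not orderable, then neither is
any of its finite coverings, so the Maslov covering cannot be replaced by a proper quotient.
Theorem~\ref{mainA} implies the theorem of Chernov and Nemirovski.
It also recovers the contact Bott--Samelson theorem, because a loop of non-zero
Maslov index, positive or not, already forces (BS), see Corollary~\ref{BS}.

Our second result goes beyond (BS). A free involution of a homotopy sphere of
dimension $4k+3$ has an integer invariant, the signature of Browder and Livesay~\cite{BrLi}
recalled in~\S\ref{BL}. If $M$ is the quotient, we denote this invariant by $\sigma(M)$.
The following theorem is a part of Theorem~\ref{Classification}.

\begin{thm}
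\label{mainB}
Let $M$ be a closed manifold homotopy equivalent to $\RP^n$, where $n=4k+3\ge 7$.
Then $\Leg(ST^*_xM)$ is orderable if and only if $\sigma(M)\ne 0$.
\end{thm}

L\'opez de Medrano~\cite{LdM} showed that $\sigma(M)$ takes infinitely many values in
each of these dimensions. Hence (BS) does not guarantee the existence of a positive loop,
and orderability of $\Leg(ST^*_xM)$ is not an invariant of the homotopy type of~$M$.
The obstruction applies to other fundamental groups of even order as well
(Theorem~\ref{SpaceForms}). We do not decide orderability for all manifolds
satisfying (BS), see Remark~\ref{Open}.

\subsection{Causality and the Maslov covering}
We use the conventions of~\cite[\S 1.2]{ChNe3}. Let $\XX$ be a globally hyperbolic spacetime
with Cauchy surface $M$ and causality relation~$\le$. Its space of light rays is identified with $ST^*M$.
The rays through a point $x\in\XX$ form a Legendrian sphere $\sky(x)$, the sky of~$x$,
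and this defines a map $\sky$ from $\XX$ to the isotopy class of the fibre.
The skies of the points of $M$ are the fibres, and a loop of fibres has Maslov index zero.
Since $\XX$ deformation retracts onto $M$, the map $\sky$ lifts to a map $\wh\sky$ into the Maslov covering.

The analogue of the next result for the universal covering is~\cite[Theorem~1.4]{ChNe3}.
There $\XX$ has to be simply connected.

\begin{thm}
\label{Causal}
In every globally hyperbolic spacetime of dimension at least three,
$$
x\le y\quad\Longleftrightarrow\quad \wh\sky(x)\lle\wh\sky(y).
$$
\end{thm}

\begin{proof}
We follow the proof of~\cite[Proposition~1.3]{ChNe3}, which rests on two facts
from \cite[Proposition~4.2 and Lemma~4.3]{ChNe1}. The skies along a future-directed curve form a
non-negative isotopy. Two causally unrelated points can be interchanged by a path
of pairs of causally unrelated points. The first fact gives the implication from left to right.

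Now let $\wh\sky(x)\lle\wh\sky(y)$ with $x\ne y$. If $y\le x$, then Theorem~\ref{mainA} forces $\wh\sky$
to be constant on a future-directed curve from $y$ to~$x$. This is impossible because nearby distinct
points have distinct skies. If $x$ and $y$ are unrelated, their skies are disjoint.
Extend the isotopy of links given by the second fact to a contact isotopy.
Its lift to the Maslov covering preserves $\lle$ and interchanges $\wh\sky(x)$ and $\wh\sky(y)$.
So these two elements coincide by Theorem~\ref{mainA}, a contradiction. Thus $x\le y$.
\end{proof}

If $M$ is as in Theorem~\ref{mainB} and $\sigma(M)\ne 0$, the Maslov covering is trivial.
Then $\sky$ itself is injective and determines causality.
In particular, $M$ is not a Cauchy surface of any spacetime in which two points have the same sky.
(See~\cite{Ba} for recent work on such refocusing spacetimes, where the restriction obtained is~(BS).)

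\subsection*{Sources of the methods}
The use of generating hypersurfaces for this problem is taken from~\cite{ChNe3}, and so is the passage from
non-negative to positive loops. Monotonicity under positive isotopies is the mechanism
of \cite{CFP}, \cite{ChNe1} and, in the language of sheaves, of~\cite{GKS}.
Linear growth of loop space homology is the method of \cite{AlFr} and~\cite{FrLaSch}.
The fibre product in~\S\ref{Cobordism} is akin to Traynor's difference functions~\cite{Tr},
and Lemma~\ref{NullCob} is a relative form of the classical cobordism property
of the Browder--Livesay invariant, cf.~\cite{HiJa}.

\section{Generating hypersurfaces for Legendrian loops}

In this section $M$ is closed and $V\subset M$ is a closed connected submanifold of codimension $c\ge 2$.
Let $K$ be a closed tubular neighbourhood of $V$ and put $O=M-K$. The sets $K$, $\p K$ and $O$ are connected.
Write $K=\{f\le 0\}$, where $0$ is a regular value of $f:M\to\R$. The Legendrian submanifold
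$$
\Lambda=\{[df(y)]\in ST^*M\mid y\in\p K\}
$$
is the image of the spherical conormal bundle $SN^*V$ under a co-geodesic flow.
It will serve as the base point of $\Leg(SN^*V)$.

\subsection{Generating hypersurfaces (after Eliashberg and Gromov)}
\label{GenSec}
Let $Q(\xi)=|\xi_+|^2-|\xi_-|^2$ be a quadratic form of index $\kappa$ on $\R^N=\R^{N-\kappa}\times\R^\kappa$.
A function $F(y,\xi)$ on $M\times\R^N$ {\it generates\/} a Legendrian submanifold $L\subset ST^*M$ if
\begin{itemize}
\item[1)] $0$ is a regular value of $F$;
\item[2)] the equations $F=0$, $\p_\xi F=0$ define a submanifold $C_F$ transversally;
\item[3)] the map $(y,\xi)\mapsto[\p_yF(y,\xi)]$ is a diffeomorphism from $C_F$ onto~$L$.
\end{itemize}
We need the following theorem of Eliashberg and Gromov~\cite[Theorem~4.2.1]{ElGr}, whose proof was corrected
by Pushkar'~\cite{Pu}. It is quoted in the form given in~\cite[Theorem~2.2]{ChNe3}.

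\begin{thm}
\label{Gen}
For every Legendrian isotopy $\{L_t\}_{t\in[0,1]}$ with $L_0=\Lambda$, there exist $N$, $Q$ and a smooth
family of functions $F_t$ generating $L_t$ and equal to $Q$ outside a compact subset of $M\times\R^N$.
The function $F_0$ is a stabilisation of $f$, that is,
$$
F_0(y,\xi)=\phi(\xi)f(y)+Q(\xi),
$$
where $\phi:\R^N\to[0,1]$ is a cut-off function equal to $1$ on a ball so large that
$|f(y)|\,|d\phi(\xi)|\le|\xi|$ everywhere.
\end{thm}

After stabilising the whole family once more, we may assume that $N$ is even.
Fix a closed ball $D\subset\R^N$ centred at the origin and a cut-off function $\psi:\R^N\to[0,1]$ supported in $\Int D$.
We choose them so that $\psi=1$ near the origin and near the closure of the set of all $\xi$ for which
$F_t(y,\xi)\ne Q(\xi)$ for some $t$ and~$y$. Put
$$
U_t=\{(y,\xi)\in M\times D\mid F_t(y,\xi)\le 0\},\qquad U^\infty=U_t\cap(M\times\p D).
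$$
The cone $\{Q=0\}$ is transverse to $\p D$, so the $U_t$ are compact manifolds with corners.
By condition~(1), they are carried into one another by an isotopy of $M\times D$ fixed near the boundary.
For $X\subset M$, set
$$
h^j_t(X)=\HH^{j+\kappa}(U_t|_X,U^\infty|_X),
$$
where the bar denotes the part lying over~$X$. The coefficients are in a field~$\Bbbk$ or, if
indicated, in a local system of finite-dimensional $\Bbbk$-vector spaces pulled back from~$M$.

\subsection{The Maslov index}
\label{Maslov}
The tangent spaces to the fibres of $ST^*M$ form a Lagrangian subbundle $\mathcal V$ of the contact distribution.
Given a loop $\{L_t\}$ in $\Leg(SN^*V)$, choose a closed path $z_t\in L_t$ and let $\mu$ be the Maslov index of
$T_{z_t}L_t$ relative to~$\mathcal V_{z_t}$. Since $\Lambda$ is transverse to $\mathcal V$, the relative Maslov class
vanishes on $\Lambda$ and hence on every member of $\Leg(SN^*V)$. So $\mu$ is independent of the
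path~$z_t$, and we obtain a homomorphism
$$
\mu:\pi_1(\Leg(SN^*V))\longrightarrow\Z.
$$

\begin{df}
The homomorphism $\mu$ is the {\it Maslov class\/} of $\Leg(SN^*V)$.
The covering $\wh\Leg(SN^*V)$ associated with $\ker\mu$ is the {\it Maslov covering}.
\end{df}

Suppose that $F$ generates $L$, that $(y,\xi)\in C_F$, and that $p=\p_yF(y,\xi)$. Linearising the equations of $C_F$
shows that the Hessian of $F$ on $\ker p\oplus\R^N$ is a generating quadratic form for $T_{[p]}L$.
In particular, $\ker\p^2_\xi F\cong T_{[p]}L\cap\mathcal V$. For a path of Lagrangian subspaces with ends transverse
to the vertical, given by generating quadratic forms, the Maslov index is the increment of the Morse index
in the auxiliary variables, see \cite[\S\S 3.2--3.3]{Ho} and~\cite{Vi}.
Consequently, if Theorem~\ref{Gen} is applied to a loop of Maslov index $\mu$ based at $\Lambda$, then
\begin{equation}
\label{Index}
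\p^2_\xi F_1 \mbox{ is non-degenerate of index } \kappa+\mu \mbox{ on } C_{F_1}.
\end{equation}
This fixes our sign convention. For co-geodesic flows, it counts focal points positively.

\begin{exm}
\label{Sharp}
Let $M=V\times\RP^c$ with a product metric that is round on the second factor.
The co-geodesic flow moves the conormal bundle of $V\times\{\mathrm{pt}\}$ in a positive loop.
There is one focal point of multiplicity $c-1$ per period, so $\mu=c-1$.
\end{exm}

\subsection{Fibrewise cohomology at the ends of a loop}
Let $\{L_t\}$ be a loop of Maslov index $\mu$ based at $\Lambda$, and let $F_t$ be as above.
Denote by $\cH^j_t$ the Leray sheaves of the projection $(U_t,U^\infty)\to M$, indexed so that the stalk of
$\cH^j_t$ at $y$ is $h^j_t(y)$. Local systems on $O$ will be tacitly extended to its closure $O\cup\p K$.

\begin{lem}
\label{Structure}
The restrictions $I^j=\cH^j_1|_K$ and $E^j=\cH^j_1|_O$ are local systems.
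Along $\p K$, the natural morphisms $r^j:I^j\to E^j$ fit on stalks into an exact sequence
$$
\cdots\longrightarrow\Delta^j\longrightarrow I^j\stackrel{r^j}{\longrightarrow}E^j\longrightarrow\Delta^{j+1}\longrightarrow\cdots,
$$
where $\Delta^\mu=\Bbbk$ and $\Delta^j=0$ for $j\ne\mu$.
In particular, $\cH^j_1$ is a local system on $M$ for $j\ne\mu-1,\mu$.
\end{lem}

\begin{proof}
For $y\notin\p K$, zero is a regular value of $F_1(y,\cdot)$. So $(U_1,U^\infty)$ is a fibre bundle pair over $M-\p K$.
For $y_0\in\p K$, the function $\Phi=F_1(y_0,\cdot)|_D$ has exactly one critical point on its zero level.
This point is non-degenerate of index $\kappa+\mu$ by~\eqref{Index}. It persists for $y$ near $y_0$, with critical value $v(y)$.
The differential $dv(y_0)=\p_yF_1$ is a positive multiple of $df(y_0)$, so locally $K=\{v\le 0\}$.

By the Morse lemma with parameters and Ehresmann's theorem, the family $U_1|_y$ is isomorphic near $y_0$ to the family
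$\{\Phi\le -v(y)\}$, compatibly with the parts lying in~$\p D$.
For small $\epsilon>0$, the set $\{\Phi\le\epsilon\}$ deformation retracts onto $\{\Phi\le 0\}$, and the latter is obtained
up to homotopy from $\{\Phi\le-\epsilon\}$ by attaching a cell of dimension $\kappa+\mu$.
This gives local constancy on the closed set $K$ and the exact sequence.
\end{proof}

The same description holds at $t=0$, with $0$ in place of~$\mu$. Let $y\in O$. On $U_0|_y$ we have $0<|\xi|\le\sqrt2\,|\xi_-|$,
so the derivative of $F_0(y,\cdot)$ along the vector field $(0,\xi_-)$ is at most $-2|\xi_-|^2+|\xi||\xi_-|<0$.
The flow of this field retracts $U_0|_y$ onto $U^\infty|_y$, whence $h^*_0(y)=0$.
It follows that $\cH^j_0=0$ for $j\ne 0$ and that $\cH^0_0$ is a rank one local system on~$K$ extended by zero.
This system is trivialised by evaluation on the disc $D\cap\{\xi_+=0\}$, which lies in all fibres over~$K$.
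Since the pairs $(U_t,U^\infty)$ are isotopic, we conclude that
\begin{equation}
\label{Global}
h^*_t(M;\cL)\cong\HH^*(K;\cL)\cong\HH^*(V;\cL)
\end{equation}
for all $t\in[0,1]$ and every local system $\cL$ on~$M$.

\section{Maslov indices of Legendrian loops}

Here $M$ need not be compact, and $V\subset M$ is still a closed connected submanifold of codimension $c\ge 2$.
Any loop in $\Leg(SN^*V)$ is taken to a loop based at $\Lambda$ by a contactomorphism isotopic to the identity.
If $M$ is not compact, choose a compact connected domain whose interior contains $K$ and the projection of
this loop, and replace $M$ by the double of that domain. Neither operation affects positivity or the Maslov index.

\subsection{Positive loops}

\begin{thm}
\label{Bound}
Every positive loop in $\Leg(SN^*V)$ has Maslov index $\mu\ge c-1$.
\end{thm}

By Example~\ref{Sharp}, the bound is sharp for all $V$ and~$c$. In the proof we may assume that $M$ is closed
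and that the loop is based at~$\Lambda$. Positivity is used only through the following lemma.

\begin{lem}
\label{Escape}
If the loop is positive, then $E^0\ne 0$.
\end{lem}

\begin{proof}
Differentiating the identity $F_t(y(t),\xi(t))=0$ along a path in $C_{F_t}$ gives $\p_tF_t=-\p_yF_t(\dot y)<0$ on $C_{F_t}$.
Also, $\p_tF_t=0$ wherever $\psi\ne 1$. By compactness, there are $\epsilon,C>0$ such that
$$
\p_tF_t-C\psi\,|\p_\xi F_t|^2\le 0\quad\mbox{ wherever } |F_t|\le\epsilon.
$$
Let $\Psi_t$ be the isotopy generated by the vertical field $-C\psi\,\nabla_\xi F_t$. It preserves the fibres over $M$
and is the identity near $M\times\p D$. By the inequality, the sets $\Psi_t^{-1}(U_t)$ increase with~$t$.
So we may assume that $U_s\subset U_t$ for $s\le t$.
The pairs $(U_t,U^\infty)$ are now nested and isotopic, hence the restriction maps $h^*_t(M)\to h^*_s(M)$ are isomorphisms.

For $t$ in a short interval $[0,\delta]$, the submanifold $L_t$ is the outward conormal lift of $\p K_t$, where $K_t$ is an
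isotopy of $K$ and $K\subset\Int K_t$ for $t>0$. Choose a path $y_t\in\Int K_t$ ending at a point $y=y_\delta\in O$.
It avoids the fronts, so the fibres $U_t|_{y_t}$ vary by an isotopy.
Therefore the rank of $h^0_t(M)\to h^0_t(y_t)$ is constant. At $t=0$ it equals one.
Thus the composition $h^0_1(M)\cong h^0_\delta(M)\to h^0_\delta(y)$ is non-zero.
It factors through $h^0_1(y)=E^0_y$.
\end{proof}

\begin{proof}[Proof of Theorem\/~{\rm\ref{Bound}}]
Take $\Bbbk=\Z/2$. Let $J$ be the largest integer with $E^J\ne 0$. Then $J\ge 0$ by Lemma~\ref{Escape}.
We shall show that $\mu\ge J+c-1$. Assume on the contrary that $\mu\le J+c-2$.

First, $E^J$ extends to a local system on~$M$. Indeed, $\p K$ is an $S^{c-1}$-bundle over $V$, so the homomorphism
$\pi_1(\p K)\to\pi_1(K)$ is onto. It is enough to check that its kernel acts trivially on $E^J|_{\p K}$.
If $c\ge 3$, the kernel is trivial. If $c=2$, then $\mu\le J$ and $r^J$ is onto by Lemma~\ref{Structure}.
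Hence $E^J|_{\p K}$ is a quotient of $I^J|_{\p K}$, on which the kernel acts trivially.

Let $\cL$ be the dual of this extension. By~\eqref{Global}, the Leray spectral sequence has the form
$$
\mathsf E_2^{i,j}=\HH^i(M;\cH_1^j\otimes\cL)\ \Longrightarrow\ \HH^{i+j}(V;\cL).
$$
Local systems on $K$ have no cohomology in degrees above $n-c\le n-2$. Together with Poincar\'e duality, this gives
$$
\mathsf E_2^{n,J}\cong\HH^n_c(O;\End E^J)\cong\HH_0(O;\End E^J).
$$
The last group is non-zero because the trace is a non-zero invariant functional.

The differentials leaving the position $(n,J)$ vanish since $\dim M=n$. Those entering it start at the positions
$(n-s,J+s-1)$ with $s\ge 2$. For $j>J$, the sheaf $\cH^j_1$ is a local system on $K$ extended by zero,
and it vanishes unless $j=\mu$ by Lemma~\ref{Structure}. If $J+s-1=\mu$, then $s\le c-1$ and so $n-s>n-c$.
Hence all these positions are occupied by zero groups. It follows that $\HH^{n+J}(V;\cL)\ne 0$, which is absurd
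because $n+J>\dim V$.
\end{proof}

\subsection{A Bott--Samelson theorem without positivity}

\begin{prop}
\label{Growth}
Suppose that the Maslov class of\/ $\Leg(SN^*V)$ is non-zero. Then $M$ is compact, and there is a constant $C$ such that
the homotopy fibre $\Omega_V$ of the inclusion $V\subset M$ satisfies
$$
\sum_{j\le i}\dim\HH^j(\Omega_V;\Bbbk)\le C(i+2)
$$
for all $i\ge 0$ and all fields~$\Bbbk$.
\end{prop}

\begin{proof}
Assume first that $M$ is closed. Take a loop of positive Maslov index based at~$\Lambda$. The total space of this loop is a
closed $n$-manifold mapped to~$M$. Let $y\in O$ be a regular value of that map and $C$ the number of its pre-images.
Apply Theorem~\ref{Gen} to the $(i+2)$-fold iterate of the loop, whose index $\mu$ is at least $i+2$.

There are $C(i+2)$ pairs $(t,\xi)$ with $(y,\xi)\in C_{F_t}$. Regularity of $y$ means that at each of them
$\p_tF_t\ne 0$ and $\p^2_\xi F_t$ is non-degenerate. So each of them changes $U_t|_y$ by adding or removing one cell.
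Since $h^*_0(y)=0$, we get $\dim E^*_y\le C(i+2)$.

Let $\pi:\mathcal P\to M$ be the fibration of paths starting at~$y$. The pull-backs of the pairs $(U_t,U^\infty)$ to $\mathcal P$
are homotopy equivalent to each other. Their projections to $\mathcal P$ are proper and have Leray sheaves $\pi^{-1}\cH^j_t$.
At $t=0$, the cohomology of the pull-back in degree $j+\kappa$ is therefore $\HH^j(\pi^{-1}(K))=\HH^j(\Omega_V)$.
At $t=1$, the Leray sheaves with $j\le\mu-2$ are local systems on the contractible space $\mathcal P$, so in this range the
same cohomology group is~$E^j_y$. The estimate follows.

If $M$ is not compact, pass to a double as above and choose $y$ in the interior of its second half.
Then $C=0$, and the estimate says that a non-empty space has $\HH^0=0$.
\end{proof}

\begin{cor}
\label{BS}
If the Maslov class of\/ $\Leg(ST^*_xM)$ is non-zero, then $M$ satisfies {\rm (BS)}.
\end{cor}

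\begin{proof}
Here $\Omega_V$ is the based loop space of $M$. The case $i=0$ of the estimate shows that $\pi_1(M)$ is finite.
Now apply to the universal cover the following topological fact \cite[Lemma~2.4 and Proposition~2.5(iii)]{FrLaSch}.
If the partial sums of the Betti numbers of the loop space of a closed simply connected manifold grow at most linearly over every
prime field, then the manifold has the integral cohomology ring of a compact rank one symmetric space.
\end{proof}

\section{A signature obstruction to Legendrian loops}

In this section the coefficients are rational, $\Sigma$ is a smooth oriented homotopy sphere of dimension $n=2m+1$ with
$m\ge 3$ odd, and $g$ is a smooth free involution of~$\Sigma$. It preserves the orientation by the Lefschetz theorem.
The induced involution of $ST^*\Sigma$ is also denoted by~$g$.

\subsection{The Browder--Livesay invariant}
\label{BL}
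Fix a decomposition $\Sigma=A\cup B$ into compact domains such that $B=gA$ and $S=A\cap B$ is their common smooth boundary.
(Such domains are cut out by a generic $g$-odd function.) The involution reverses the orientation of~$S$. As $m$ is odd, the form
$$
\beta(u,v)=\langle u\cup g^*v,[S]\rangle,\qquad u,v\in\HH^m(A),
$$
is symmetric. Put $\sigma(\Sigma,g)=\sign\beta$.

Poincar\'e duality identifies the image of $\HH^m(A)$ in $\HH^m(S)$ with the kernel of $\HH_m(S)\to\HH_m(A)$.
It takes $\beta$, up to sign, to the form $x\cdot g_*y$ on that kernel. Hence $\sigma(\Sigma,g)$ is the invariant of
Browder and Livesay~\cite{BrLi}, up to a sign and a normalising factor that play no role here.
They proved that it is independent of the decomposition, and that it vanishes if and only if $\Sigma$ contains a smoothly embedded
$g$-invariant sphere of dimension $n-1$.

Let $V$ be a point in $\Int A$ and let $K\subset\Int A$ be a ball around it.
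As before, $\Lambda$ is the outward conormal lift of~$\p K$. The rest of the section is devoted to the following result.

\begin{thm}
\label{Signature}
Let $\{L_t\}_{t\in[0,1]}$ be a Legendrian loop in $ST^*\Sigma$ of Maslov index $\mu$ based at~$\Lambda$.
If $L_t\cap gL_t=\varnothing$ for every $t$, then $\mu\cdot\sigma(\Sigma,g)=0$.
\end{thm}

Choose $F_t$, $D$ and $\psi$ for this loop as in~\S\ref{GenSec}, with $N$ even. Both $K$ and $O=\Sigma-K$ are contractible,
so $I^*$ and $E^*$ may be regarded as graded vector spaces.

\begin{lem}
\label{Lacunary}
The space $E^*$ has dimension $|\mu|/2m$, and the degrees in which it is non-zero are congruent to each other modulo~$2m$.
\end{lem}

\begin{proof}
Cutting $U_1-U^\infty$ into its parts over $O$ and over $K$ gives an exact sequence of cohomology groups with compact support
$$
\cdots\longrightarrow E^{j-n}\longrightarrow h^j_1(\Sigma)\longrightarrow I^j\longrightarrow E^{j-2m}\longrightarrow\cdots.
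$$
By~\eqref{Global}, $h^*_1(\Sigma)$ is $\Q$ placed in degree zero. Let $p_I(z)$ and $p_E(z)$ be the Poincar\'e (Laurent) polynomials
of $I^*$ and~$E^*$. This sequence and the one in Lemma~\ref{Structure} give
$$
p_I-z^{2m}p_E\in\{1,\,-z^{-1}\},\qquad p_I-p_E\in\{z^\mu,\,-z^{\mu-1}\}.
$$
Setting $z=1$ shows that either both first alternatives hold or both second ones do. Hence $(1-z^{2m})p_E$ is equal either to
$1-z^\mu$ or to $-z^{-1}(1-z^\mu)$. Therefore $2m$ divides $\mu$, and $p_E$ is a geometric progression with ratio $z^{2m}$
and $|\mu|/2m$ terms.
\end{proof}

\subsection{A cobordism with an involution}
\label{Cobordism}
On the manifold $[0,1]\times\Sigma\times D\times D$, consider the functions
$$
a(t,y,\xi,\eta)=F_t(y,\xi),\qquad b(t,y,\xi,\eta)=F_t(gy,\eta).
$$
They are interchanged by the involution $G(t,y,\xi,\eta)=(t,gy,\eta,\xi)$, which preserves the orientation because $N$ is even.
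On every slice $t=\mathrm{const}$ their differentials have the following property:
\begin{itemize}
\item[$(*)$] $da\ne 0$ where $a=0$, $db\ne 0$ where $b=0$, and $da$ is not a positive multiple of $db$ where $a=b=0$.
\end{itemize}
Indeed, if $da$ is a positive multiple of $db$, then $\p_\xi a=0$ and $\p_\eta b=0$. If in addition $a=b=0$, then
$[\p_ya]=[\p_yb]$ is a point of $L_t\cap gL_t$. This is the only use of the disjointness hypothesis.

We next put $a$ and $b$ in general position. Embed $\Sigma$ in a Euclidean space and replace $F_t$ by
$F_t+t(1-t)\psi(\xi)\lambda(y)$, where $\lambda$ is a small affine function. The new functions need not generate $L_t$.
However, $F_0$ and $F_1$ are unchanged, $F_t=Q$ near $\p D$, and the open condition $(*)$ still holds.
Also, $\p_\xi F_t\ne 0$ wherever $\psi\ne 1$.

For $0<t<1$ and fixed $y$, the map $(\lambda,\xi,\eta)\mapsto(a,b)$ is a submersion. To vary $a$ alone, move $\xi$ if $\p_\xi a\ne 0$.
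Otherwise $\psi(\xi)=1$, and we can change $\lambda(y)$ while keeping $\lambda(gy)$ fixed. The same applies to~$b$.
By Sard's theorem, $\lambda$ can be chosen so that zero is a regular value of $a$, $b$ and $(a,b)$, both over $(0,1)\times\Sigma$
and over $(0,1)\times S$. On the slices $t=0,1$ this regularity is automatic, since $\p K$, $g(\p K)$ and $S$ are pairwise disjoint.
Transversality to the faces $\xi\in\p D$ and $\eta\in\p D$ holds because $a=Q(\xi)$ and $b=Q(\eta)$ near the respective face.

Hence
$$
W=\{a\le 0,\ b\le 0\}
$$
is a compact oriented $G$-invariant manifold with corners. Its dimension is $2l+2$, where $l=m+N$ is odd.
Its boundary is the union of $Y=Y^0\sqcup Y^1$, where $Y^t$ is the slice of $W$ at time~$t$, and of the two sets
$$
\p_+W=W\cap(\{\xi\in\p D\}\cup\{b=0\}),\qquad \p_-W=W\cap(\{\eta\in\p D\}\cup\{a=0\}),
$$
which are interchanged by~$G$. For $X\subset\Sigma$, let $W_X$ and $Y_X$ be the parts of $W$ and $Y$ where $y\in X$.
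For $X=A,B,S$ these are also manifolds with corners. If $Z\subset W$ is closed, we write
$$
\HH^*_\pm(Z)=\HH^*(Z,Z\cap\p_\pm W)=\HH^*_c(Z-\p_\pm W),
$$
and similarly for pairs.

\begin{lem}
\label{Constant}
The restriction map $\HH^*_+(W)\to\HH^*_+(Y^0)$ is an isomorphism.
\end{lem}

\begin{proof}
The set $W-\p_+W$ is the complement of the closed subset $Z''$ in $Z'$, where
$$
Z'=\{a\le 0,\ \xi\notin\p D\},\qquad Z''=\{a\le 0\le b,\ \xi\notin\p D\}.
$$
By the exact sequence for $\HH^*_c$ and the five lemma, it suffices to prove that $Z'$ and $Z''$ are topological fibre bundles
over $[0,1]$. For $Z'$ this follows from the regularity of $a$ on the slices.

To treat $Z''$, fix a slice $t=t_0$. It carries a vector field $w$ tangent to the faces of $\Sigma\times D\times D$ such that
$da(w)>0$ where $a=0$ and $db(w)<0$ where $b=0$. Indeed, at interior points suitable vectors exist by~$(*)$.
On the faces, $a$ and $b$ depend on disjoint sets of variables and the cone $\{Q=0\}$ is transverse to $\p D$, so the two
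inequalities can be arranged separately. All conditions are convex, and a partition of unity gives~$w$.

Let $\rho_t$ be the function $\max(a,-b)$ on the slice at time $t$. For $t$ close to $t_0$, it is strictly increasing along $w$
in a fixed neighbourhood of the compact set $\{\rho_{t_0}=0\}$. The flow of $w$ therefore defines a bicollar of this set, in which
$\{\rho_t=0\}$ is the graph of a continuous function depending continuously on~$t$. Sliding along the trajectories of $w$ trivialises
the family $\{\rho_t\le 0\}$ near $t_0$ and preserves the faces. So $Z''$ is locally trivial.
\end{proof}

\subsection{Vanishing of a signature}
Orient $Y$ as a part of $\p W$ and $Y_S$ as a part of $\p Y_A$. The manifold $Y_S$ has dimension $2l$ and its boundary lies in
$\p_+W\cup\p_-W$. Since $G^*$ maps $\HH^l_+(Y_A)$ to $\HH^l_-(Y_B)$, we may define
$$
\widetilde\beta(u,v)=\langle u\cup G^*v,[Y_S]\rangle,\qquad u,v\in\HH^l_+(Y_A).
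$$
This form is symmetric because $l$ is odd and $G$ reverses the orientation of~$Y_S$.
It is the orthogonal sum of two forms $\beta_0$ and $\beta_1$ corresponding to $Y^0$ and~$Y^1$.

\begin{lem}
\label{NullCob}
$\sign\beta_0+\sign\beta_1=0$.
\end{lem}

\begin{proof}
Let $R_1$ and $R_2$ be the images of $\HH^l_+(W_A)$ and $\HH^l_+(Y)$ in $\HH^l_+(Y_A)$.
It is enough to show that $R_1+R_2$ coincides with its orthogonal complement.

Modulo $\p_\pm W$, the cycle $Y_S$ bounds both $W_S$ and~$Y_A$. If $u,v\in R_1$, then $u\cup G^*v$ extends over~$W_S$.
If $v\in R_2$ and $u$ is arbitrary, then it extends over~$Y_A$. In both cases $\widetilde\beta(u,v)=0$. So $R_1+R_2$ is isotropic.

Conversely, let $u$ be orthogonal to $R_1$. Consider its coboundary
$$
\delta u\in\HH^{l+1}_+(Y,Y_A)=\HH^{l+1}_+(Y_B,Y_S)=\HH^{l+1}_+(Y\cup W_A,W_A)
$$
and then the coboundary for the triple $(W,Y\cup W_A,W_A)$,
$$
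\delta'\delta u\in\HH^{l+2}_+(W,Y\cup W_A)=\HH^{l+2}_+(W_B,Y_B\cup W_S).
$$
The equalities are excisions. By Lefschetz duality on $W_B$, the last group is dual to $\HH^l_-(W_B)=G^*\HH^l_+(W_A)$.
For $v\in\HH^l_+(W_A)$, two applications of Stokes' formula give
$$
\langle\delta'\delta u\cup G^*v,[W_B]\rangle=\pm\langle\delta u\cup G^*v,[Y_B]\rangle=\pm\langle u\cup G^*v,[Y_S]\rangle=0.
$$
Hence $\delta'\delta u=0$, and $\delta u$ is the restriction of a class $z\in\HH^{l+1}_+(W,W_A)$.

The image of $z$ in $\HH^{l+1}_+(W)$ restricts on $Y$ to the image of $\delta u$ in $\HH^{l+1}_+(Y)$, which is zero.
By Lemma~\ref{Constant}, the image of $z$ is itself zero. So $z$ is the coboundary of a class $u'\in\HH^l_+(W_A)$.
Then $\delta(u-u'|_{Y_A})=0$, which means that $u-u'|_{Y_A}\in R_2$. Thus $u\in R_1+R_2$.
\end{proof}

\subsection{The signatures at the ends}
Theorem~\ref{Signature} follows from Lemma~\ref{NullCob} and the next computation.

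\begin{lem}
\label{Ends}
$\sign\beta_0=0$ and $\sign\beta_1=\pm\,\sigma(\Sigma,g)\cdot\mu/2m$.
\end{lem}

\begin{proof}
Let $t\in\{0,1\}$. Over the contractible set $O$, the bundle $U_t$ is trivial. Its fibre $P$ is a compact oriented $N$-manifold.
The boundary of $P$ consists of the part $\p_\infty P$ in $\p D$ and the part $\p_0P$ where $F_t=0$.
The space $\HH^*(P,\p_\infty P)$ is zero for $t=0$ and is a shift of $E^*$ for $t=1$. By Lemma~\ref{Lacunary}, it suffices to prove that
\begin{equation}
\label{Product}
\sign\beta_t=\pm\,\sigma(\Sigma,g)\cdot\dim\HH^*(P,\p_\infty P).
\end{equation}

Using the trivialisation at $y$ for $\xi$ and at $gy$ for $\eta$, identify the part of $Y^t$ over $O\cap gO$ with
$(O\cap gO)\times P\times P$. Then $G$ becomes $g\times\tau$, where $\tau$ transposes the two copies of~$P$.
For a compact submanifold $X\subset O\cap gO$, the K\"unneth formula reads
$$
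\HH^*_+(Y^t_X)=\HH^*(X)\otimes\mathcal R^*,\qquad \mathcal R^*=\HH^*(P,\p_\infty P)\otimes\HH^*(P,\p_0P).
$$
The group $\HH^i(P,\p_0P)$ is dual to $\HH^{N-i}(P,\p_\infty P)$. So by Lemma~\ref{Lacunary} the space $\mathcal R^*$ lives in degrees
congruent to $N$ modulo~$2m$. The only integer between $0$ and $2m+1$ congruent to $m$ modulo $2m$ is~$m$. Therefore
\begin{equation}
\label{Middle}
\HH^l_+(Y^t_X)=\HH^m(X)\otimes\mathcal R^N.
\end{equation}

Take a ball $K'\subset\Int A$ containing $K$ in its interior and put $A'=A-\Int K'$. Then $A'\subset O\cap gO$ and $\HH^m(A')=\HH^m(A)$.
The group~\eqref{Middle} vanishes for $X=\p K'\cong S^{2m}$. By the Mayer--Vietoris sequence, the restriction
$$
\HH^l_+(Y^t_A)\longrightarrow\HH^l_+(Y^t_{A'})=\HH^m(A)\otimes\mathcal R^N
$$
is onto. Since $S\subset A'$, the form $\beta_t$ is the pull-back of $\pm\beta\otimes\theta$ under this surjection, where
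$$
\theta(r,r')=\langle r\cup\tau^*r',[P\times P]\rangle,\qquad r,r'\in\mathcal R^N.
$$
Hence $\sign\beta_t=\pm\,\sigma(\Sigma,g)\cdot\sign\theta$.

Let $\{e_i\}$ be a homogeneous basis of $\HH^*(P,\p_\infty P)$ and $\{e_i^\vee\}$ the dual basis of $\HH^*(P,\p_0P)$.
The products $e_{ij}=e_i\otimes e_j^\vee$ with $\deg e_i=\deg e_j$ form a basis of~$\mathcal R^N$.
The degrees of all $e_i$ and $e_j^\vee$ have the same parity, because $2m$ and $N$ are even. Consequently
$$
\theta(e_{ij},e_{i'j'})=\pm\,\delta_{ij'}\delta_{ji'},
$$
with a sign that does not depend on the indices. The pairs $e_{ij},e_{ji}$ with $i\ne j$ span hyperbolic planes, and the elements
$e_{ii}$ span a definite subspace orthogonal to them. So $\sign\theta=\pm\dim\HH^*(P,\p_\infty P)$, which proves~\eqref{Product}.
\end{proof}

\begin{rem}
The geometry behind the proof is visible for $N=0$. Let balls $U_t\subset\Sigma$ grow from a small ball to the complement of a small ball.
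Then $Y^t=U_t\cap gU_t$ is empty at first and is $\Sigma$ with two holes at the end. So its signature has to change from $0$ to
$\pm\sigma(\Sigma,g)$. Lemmas~\ref{Constant} and~\ref{NullCob} say that it can change only when $\p U_t$ and $g(\p U_t)$ touch with equal
co-orientations, that is, when their Legendrian lifts meet.
\end{rem}

\section{Partial orders}

\subsection{The Maslov covering}
The next statement is \cite[Proposition~4.5]{ChNe3} together with the last paragraph of its proof.
It is a Legendrian version of~\cite[Proposition~2.1.B]{ElPo}.

\begin{prop}
\label{Iterate}
Every non-constant non-negative loop of closed connected Legendrian submanifolds has an iterate that is homotopic to a positive loop.
\end{prop}

We can now replace the universal covering in~\cite[Theorem~4.10]{ChNe3} by a cyclic one.

\begin{thm}
\label{MaslovOrder}
Let $V$ be a closed connected submanifold of codimension at least two in an arbitrary manifold~$M$. Then every non-constant non-negative
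loop in $\Leg(SN^*V)$ has positive Maslov index, and the Maslov covering $\wh\Leg(SN^*V)$ is orderable.
\end{thm}

\begin{proof}
The first claim follows from Proposition~\ref{Iterate} and Theorem~\ref{Bound}. Suppose that $\ell_1\lle\ell_2\lle\ell_1$ for distinct
points $\ell_1,\ell_2$ of the Maslov covering. Concatenate the two paths, slowing them down at the ends to get a smooth loop.
Its projection is a non-constant non-negative loop of Maslov index zero, which contradicts the first claim.
\end{proof}

In particular, a non-constant non-negative loop is non-zero even in the rational homology of $\Leg(SN^*V)$.
Also, $\Leg(SN^*V)$ itself is orderable whenever the conclusion of Proposition~\ref{Growth} fails.

\subsection{Quotients of homotopy spheres}
As in~\cite{ChNe3}, the group $\mathrm{Cont}_0(ST^*M)$ is called orderable if it contains no non-constant non-negative loops,
contractible or not.

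\begin{thm}
\label{SpaceForms}
Suppose that the universal cover of $M$ is a homotopy sphere $\Sigma$ of dimension $4k+3\ge 7$ and that $\sigma(\Sigma,g)\ne 0$ for a deck
transformation $g$ of order two. Then the Maslov class of\/ $\Leg(ST^*_xM)$ vanishes, and both $\Leg(ST^*_xM)$ and
$\mathrm{Cont}_0(ST^*M)$ are orderable.
\end{thm}

\begin{proof}
Choose the ball $K$ in~\S\ref{BL} so small that it projects injectively to~$M$. Consider any Legendrian loop in $ST^*M$ based at the
image of~$\Lambda$. Since the covering is finite, some iterate of it lifts to a loop $\{L_t\}$ in $ST^*\Sigma$ based at~$\Lambda$.
Lifting does not change the Maslov index. Each $L_t$ projects injectively to $ST^*M$, so it is disjoint from~$gL_t$.
By Theorem~\ref{Signature}, the Maslov index is zero. Thus the Maslov covering is trivial, and $\Leg(ST^*_xM)$ is orderable
by Theorem~\ref{MaslovOrder}.

A non-constant non-negative loop of contactomorphisms moves some point positively at some moment. Applied to the fibre containing that
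point, it would give a non-constant non-negative Legendrian loop.
\end{proof}

In particular, for such $M$ no Reeb flow on $ST^*M$ is periodic, and so $ST^*M$ is not contactomorphic to $ST^*\RP^n$.
For homotopy projective spaces, the signature is the only obstruction to a positive loop of the fibre.

\begin{thm}
\label{Classification}
For a closed manifold $M$ homotopy equivalent to $\RP^n$, $n=4k+3\ge 7$, the following conditions are equivalent:
\begin{itemize}
\item[1)] $\Leg(ST^*_xM)$ is not orderable;
\item[2)] the Maslov class of\/ $\Leg(ST^*_xM)$ is non-zero;
\item[3)] $\sigma(M)=0$;
\item[4)] $M$ admits a $Y^x_\ell$-metric.
\end{itemize}
\end{thm}

\begin{proof}
Theorem~\ref{MaslovOrder} gives $(1)\Rightarrow(2)$ and Theorem~\ref{SpaceForms} gives $(2)\Rightarrow(3)$.
The co-geodesic flow of a $Y^x_\ell$-metric moves the fibre over $x$ in a positive loop, so $(4)\Rightarrow(1)$.

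The implication $(3)\Rightarrow(4)$ uses a classical construction of Weinstein, cf.~\cite{BB} and~\cite{Be}.
Write $M=\Sigma/g$. By the theorem of Browder and Livesay, there is an invariant sphere $S^{n-1}\subset\Sigma$.
It divides $\Sigma$ into two contractible manifolds, which are discs by the $h$-cobordism theorem.
The involution interchanges them, since otherwise it would have a fixed point.
Hence $M$ is obtained from the unit disc in $\R^n$ by identifying boundary points under a free involution.
We may assume that the radial collar of the disc is a half of an equivariant bicollar of the sphere.

In polar coordinates, take a metric $dr^2+\gamma_r$ on the disc that is Euclidean near the centre and such that, for $r$ near~$1$,
the metric $\gamma_r$ is independent of $r$ and invariant under the involution. It descends to a smooth metric on~$M$.
A geodesic from the centre runs along a radius to the boundary and comes back along another radius.
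So all of them return at time~$2$.
\end{proof}

\begin{rem}
\label{Open}
The last construction needs only an invariant sphere of codimension one. By~\cite{BrLi}, such a sphere exists for every even $n\ge 6$,
and for $n=4k+1\ge 9$ if an Arf invariant vanishes. In these cases the class of the fibre over a homotopy $\RP^n$ is not orderable.
Orderability is thus decided for all homotopy real projective spaces of dimension $n\ge 6$, $n\not\equiv 1\pmod 4$.
The arguments above do not settle the case of non-zero Arf invariant. Nor do they give an obstruction for manifolds satisfying (BS)
whose fundamental group is trivial or of odd order.
\end{rem}

\end{document}
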